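\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{indentfirst}

\title{Packing arbitrary Hamilton cycles in random digraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\maketitle

\begin{abstract}
Ferber and Long proved that if $p\gg \log^3 n/n$, then any $(1-\epsilon)np$ prescribed orientations of the $n$-vertex cycle can w.h.p.\ be embedded edge disjointly in $\cD(n,p)$. We give a short proof of this theorem. Each cycle is found in its own colour class of a randomly coloured complete digraph, with no regard to the other cycles. Renaming the colours, edge by edge, then moves all the cycles into one copy of $\cD(n,p)$. We also include a brief derivation of the counting theorem of the same authors.
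\end{abstract}

\section{Introduction}

A cycle in a graph or digraph is a \emph{Hamilton cycle} if it contains all the vertices. The classical degree conditions for the existence of such a cycle are due to Dirac \cite{Dirac} for graphs and to Ghouila-Houri \cite{Ghouila} for digraphs. In a digraph one may also prescribe the direction of each edge of the cycle. Degree conditions for these \emph{arbitrarily oriented} Hamilton cycles were obtained by H\"aggkvist and Thomason \cite{HT} and sharpened by DeBiasio, K\"uhn, Molla, Osthus and Taylor \cite{DKMOT}.

Our setting is the random digraph $\cD(n,p)$, which has vertex set $[n]$ and contains each of the $n(n-1)$ possible edges independently with probability $p$. A coupling of McDiarmid \cite{McDiarmid} shows that $\cD(n,p)$ is at least as likely to contain a given orientation of a Hamilton cycle as the undirected random graph $\cG(n,p)$ is to be Hamiltonian. The sharp threshold was found by Frieze \cite{Frieze} for the consistent orientation and by Montgomery \cite{Montgomery} for every orientation.

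Above the threshold it is natural to ask for many edge disjoint Hamilton cycles. As $\cD(n,p)$ has about $n^2p$ edges, there is room for about $np$ of them. For consistently oriented cycles and $np$ at least polylogarithmic, this number was attained asymptotically by Ferber, Kronenberg and Long \cite{FKL}, and an exact result was later proved by Ferber and Mond \cite{FM}. Arbitrary orientations were treated by Ferber and Long \cite{FL}, for $p\gg\log^3n/n$. The purpose of this note is to give a simpler proof of their packing theorem, in the following form.

\begin{theorem}\label{thm:packing}
For every $0<\epsilon<1$ there is $A>0$ with the following property. Let $A\log^3n/n\le p\le 1$ and $t\le(1-\epsilon)np$, and let $C_1,\ldots,C_t$ be arbitrarily oriented $n$-vertex cycles. Then w.h.p.\ $D\sim\cD(n,p)$ contains edge disjoint copies of $C_1,\ldots,C_t$.
\end{theorem}

The proof in \cite{FL} uses the online sprinkling method of Ferber and Vu \cite{FV}. A long subpath of each cycle is embedded greedily in what remains of the complete digraph after the earlier paths have been deleted. Afterwards a second random digraph is shared out among the paths in order to close them. The deletions destroy the symmetry between the edges. The argument therefore needs a lemma showing that approximate symmetry survives, two martingale estimates, and a completion lemma for random subdigraphs of a host which is not complete.

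We need none of these, because we delete nothing. Colour the edges of the complete digraph at random with $N=\Theta(n/\log^2n)$ colours, and search for $C_i$ in the $i$th colour class by asking questions of the form ``does $e$ have colour $i$?''. The cycles found are automatically edge disjoint. Each search takes place in an exact copy of $\cD(n,1/N)$, so it queries all edges with the same probability. The searches are dependent, but the Cauchy--Schwarz inequality shows that this costs only a square root in Chernoff's bound, and so no edge is queried more than $pN$ times. Finally we rename the colours at each edge, listing first those about which it was queried. The colouring is still uniformly random, and all the cycles now lie in the first $pN$ colours.

We keep from \cite{FL} the way in which a single cycle is built (a greedy path, closed using McDiarmid's coupling) and the reduction to small $p$. The idea of bounding how often each edge is exposed comes from \cite{FV,FL}, and our renaming of colours plays the part of their coupling. Searching for Hamilton cycles with few queries was studied by Ferber, Krivelevich, Sudakov and Vieira \cite{FKSV}. The only result about random graphs that we quote is the Hamiltonicity of the undirected random graph, which is also used in \cite{FL}.

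The second theorem of \cite{FL} counts copies of one cycle. We prove it in Section \ref{sec:counting}, since this takes only a few more lines. The argument there is that of Ferber and Long, with its two stages merged.

\begin{theorem}\label{thm:counting}
If $p\gg(\log\log n)\log n/n$ and $C$ is an arbitrarily oriented $n$-vertex cycle, then w.h.p.\ the number of copies of $C$ in $D\sim\cD(n,p)$ is $(1\pm o(1))^nn!p^n$.
\end{theorem}

\noindent\textbf{Notation:} The complete digraph on $[n]$ is denoted by $D_n$, and its subdigraphs are identified with their edge sets. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. We write $f\gg g$ if $f/g\to\infty$. Logarithms are natural, and $n$ is always assumed to be large in terms of $\epsilon$.

\section{Tools}

\subsection{A concentration inequality for colour classes}

Give each element of a finite set $E$ a colour from $[N]$, uniformly and independently. Let $G_i$ be the set of elements of colour $i$, and let $t\le N$.

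\begin{lemma}\label{lem:product}
For any positive functions $f_1,\ldots,f_t$ on the subsets of $E$,
\[
\E\prod_{i=1}^t f_i(G_i)\le\prod_{i=1}^t\big(\E f_i(G_i)^2\big)^{1/2}.
\]
\end{lemma}

For $|E|=1$ this is a special case of an inequality of Carlen, Lieb and Loss \cite{CLL}, and the passage to general $E$ is the standard induction used, for instance, by Finner \cite{Finner}. We give a direct proof.

\begin{proof}
First let $E=\{e\}$. Scale so that $f_i(\emptyset)=1$, and put $y_i=(f_i(\{e\})^2-1)/N>-1$. Only one colour class is non-empty, so if the numbers $y_i$ with $i\in S$ all have the same sign, then
\[
\E\prod_{i\in S}f_i(G_i)^2=1+\sum_{i\in S}y_i\le\prod_{i\in S}(1+y_i)=\prod_{i\in S}\E f_i(G_i)^2 .
\]
Now split $[t]$ into $\{i:y_i\ge0\}$ and $\{i:y_i<0\}$, and apply the Cauchy--Schwarz inequality to the two corresponding products.

In general, fix $e\in E$, and for $H\subseteq E\setminus\{e\}$ define $g_i(H)>0$ by
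\[
g_i(H)^2=\tfrac1N f_i(H\cup\{e\})^2+\big(1-\tfrac1N\big)f_i(H)^2 .
\]
Conditioning on the colours of $E\setminus\{e\}$ and using the case above gives $\E\prod_if_i(G_i)\le\E\prod_ig_i(G_i\setminus\{e\})$. As $\E g_i(G_i\setminus\{e\})^2=\E f_i(G_i)^2$, the lemma follows by induction on $|E|$.
\end{proof}

The usual proof of Chernoff's bound now gives the following (compare the tail bound for read-$k$ families in \cite{GLSS}).

\begin{corollary}\label{cor:tail}
Let $\pi_1,\ldots,\pi_t$ be random variables which are independent of each other and of the colouring, and let $B_i$ be an event determined by $G_i$ and $\pi_i$. Suppose that $\sum_i\Pr[B_i]\le(1-\delta)L$, where $0<\delta<1$. Then the probability that more than $L$ of the events $B_i$ occur is at most $e^{-\delta^2L/4}$.
\end{corollary}

\begin{proof}
Let $I_i$ be the indicator of $B_i$, let $z=(1-\delta)^{-1/2}$, and put $f_i(G_i)=\E[z^{I_i}\mid G_i]$. Given the colouring, the $I_i$ are independent. By Lemma \ref{lem:product} and Jensen's inequality,
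\[
\E z^{\sum_iI_i}=\E\prod_if_i(G_i)\le\prod_i\big(\E z^{2I_i}\big)^{1/2}\le\exp\Big(\frac{z^2-1}{2}\sum_i\Pr[B_i]\Big)\le e^{\delta L/2}.
\]
By Markov's inequality, $\Pr[\sum_iI_i>L]\le\big((1-\delta)e^{\delta}\big)^{L/2}\le e^{-\delta^2L/4}$.
\end{proof}

\subsection{Closing a path}

We need P\'osa's theorem \cite{Posa} with a polynomial bound on the failure probability.

\begin{theorem}\label{thm:posa}
If $k$ is large and $q\ge7\log k/k$, then $\cG(k,q)$ is Hamiltonian with probability at least $1-k^{-4}$.
\end{theorem}

A convenient reference is Alon and Krivelevich \cite[Theorem 1]{AK}. They show that for every $q=q(k)$, the probability that $\cG(k,q)$ is not Hamiltonian is $1+o(1)$ times the probability that it has a vertex of degree less than $2$. Here the latter is at most $k^2(1-q)^{k-2}=O(k^{-5})$. McDiarmid's coupling \cite{McDiarmid} turns this into a statement about oriented paths.

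\begin{lemma}\label{lem:closing}
Let $m$ be large, let $q\ge7\log m/m$, and let $P$ be an oriented path on $m+2$ vertices. Fix distinct $a,b\in[m+2]$. With probability at least $1-m^{-4}$, the digraph $\cD(m+2,q)$ contains a copy of $P$ which starts at $a$ and ends at $b$.
\end{lemma}

\begin{proof}
Let $W=[m+2]\setminus\{a,b\}$. Group the possible edges meeting $W$ into \emph{bundles}, indexed by the pairs in $W\cup\{*\}$. The bundle $ww'$ consists of the two edges between $w$ and $w'$, and the bundle $w*$ of the four edges between $w$ and $\{a,b\}$. A path $aw_1\cdots w_mb$ uses at most one edge from each bundle.

Suppose first that every bundle is \emph{tied}, meaning that one coin of bias $q$ decides whether all or none of its edges are present. The bundles present form a copy of $\cG(m+1,q)$. By Theorem \ref{thm:posa}, with probability at least $1-m^{-4}$ it has a Hamilton cycle $*\,w_1\cdots w_m\,*$. In that case every orientation of $aw_1\cdots w_mb$ is present.

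Now untie the bundles one at a time, giving each edge its own coin. When untying a bundle, condition on all edges outside it. If the existence of the required path still depends on the bundle, then a single edge of the bundle suffices to create the path. Its conditional probability is then exactly $q$ before untying and at least $q$ afterwards. Hence the probability that the path exists never decreases.
\end{proof}

\section{Packing arbitrarily oriented Hamilton cycles}

This section contains the proof of Theorem \ref{thm:packing}. In Subsection \ref{sec:search} we show how to find one cycle in a sparse random digraph while looking at few edges. In Subsection \ref{sec:pack} we do this in $t$ colour classes and then rename the colours. Throughout the section,
\[
N=\Big\lfloor\frac{\epsilon n}{100\log^2n}\Big\rfloor\qquad\text{and}\qquad m=\lceil7N\log n\rceil .
\]

\subsection{A randomized search for one cycle}\label{sec:search}

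Let $C=v_1\cdots v_nv_1$ be an oriented cycle and put $\ell=n-m$. The following algorithm looks for a copy of $C$ in a digraph $G$ on $[n]$, with $x_j$ playing the role of $v_j$. It learns about $G$ only through \emph{queries} ``is $e\in G$?''. A vertex is \emph{unused} if it has not yet been chosen as some $x_j$.

\medskip
\noindent\textbf{Cycle search:}
\begin{enumerate}
\item Take a uniformly random ordering $\pi$ of $[n]$, and let $x_2$ be its first vertex.
\item Choose $x_1,x_3,x_4,\ldots,x_\ell$ in turn. The \emph{parent} of $x_1$ is $x_2$, and the parent of $x_j$ is $x_{j-1}$ for $j\ge3$. To choose a vertex with parent $x$, take the first $m$ unused vertices $w$ such that no edge between $x$ and $w$ has been queried. For each of them in order, query the edge between $x$ and $w$ whose direction is prescribed by $C$. Stop at the first positive answer and choose that $w$. If all $m$ answers are negative, the search fails.
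\item Let $W$ be the set of the $m$ unused vertices, and query all edges inside $W\cup\{x_1,x_\ell\}$. If the edges found complete $x_1\cdots x_\ell$ to a copy of $C$, output this copy. Otherwise the search fails.
\end{enumerate}

Every edge queried in step 2 meets the current parent. So when $x_j$ with $j\ge3$ becomes a parent, no edge between it and an unused vertex has been queried, and the $m$ candidates exist. They also exist both times that $x_2$ is the parent, as $n\ge2m+2$. Neither $x_1$ nor $x_\ell$ is ever a parent, which is the reason for starting at $x_2$. Thus the edges in step 3 are new, and no query is repeated.

\begin{lemma}\label{lem:search}
If the cycle search is run on $G\sim\cD(n,1/N)$, then
\begin{enumerate}[(i)]
\item it fails with probability at most $n^{-3}$;
\item each edge of $D_n$ is queried with probability at most $(1+\epsilon/2)N/n$.
\end{enumerate}
\end{lemma}

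\begin{proof}
Each answer is positive with probability $1/N$, independently of the past. So each choice in step 2 fails with probability $(1-1/N)^m\le n^{-7}$. As $1/N\ge7\log m/m$, Lemma \ref{lem:closing} shows that step 3 fails with probability at most $m^{-4}=o(n^{-3})$. This gives (i).

Step 2 makes at most $n-1$ choices, each taking at most $N$ queries in expectation, and step 3 makes $(m+2)(m+1)$ queries. Since $\pi$ is uniform and the law of $G$ is invariant under permutations of $[n]$, all edges are equally likely to be queried. The common probability is therefore at most
\[
\frac{(n-1)N+(m+2)(m+1)}{n(n-1)}\le\frac Nn+\frac{50N^2\log^2n}{n^2}\le\Big(1+\frac\epsilon2\Big)\frac Nn. \qedhere
\]
\end{proof}

\subsection{From colour classes to a packing in $\cD(n,p)$}\label{sec:pack}

\begin{proof}[Proof of Theorem \ref{thm:packing}]
Take $A=2\cdot10^4\epsilon^{-3}$, so that $pN\ge100\epsilon^{-2}\log n$. It suffices to show that if $t\le N$, then the packing exists with probability at least $1-2n^{-2}$. Indeed, if $t>N$, divide the cycles into at most $n$ groups with sizes $t_j\in[N/3,N]$, and assign each edge of $D$ independently to group $j$ with probability $t_j/t$. Group $j$ receives a copy of $\cD(n,p_j)$ with $p_j=pt_j/t$. We have $t_j\le(1-\epsilon)np_j$, and hence $p_j\ge N/(3n)\ge A\log^3n/n$, so a union bound over the groups finishes the proof. From now on $t\le N$.

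\medskip
\noindent\textbf{Stage 1:} Finding $C_i$ in colour $i$.
\medskip

Let $\chi:E(D_n)\to[N]$ be a uniformly random colouring. Its colour classes $G_1,\ldots,G_N$ are disjoint, and each is distributed as $\cD(n,1/N)$. For $i=1,\ldots,t$ in turn, run the cycle search for $C_i$ on $G_i$, using independent orderings $\pi_i$. By Lemma \ref{lem:search}(i), the probability that some search fails is at most $n^{-2}$.

Fix an edge $e$, and let $B_i$ be the event that the $i$th search queries $e$. This event is determined by $G_i$ and $\pi_i$, and Lemma \ref{lem:search}(ii) gives
\[
\sum_{i=1}^t\Pr[B_i]\le(1-\epsilon)np\cdot\Big(1+\frac\epsilon2\Big)\frac Nn\le\Big(1-\frac\epsilon2\Big)pN .
\]
By Corollary \ref{cor:tail}, the probability that more than $pN$ searches query $e$ is at most $e^{-\epsilon^2pN/16}\le n^{-4}$. So with probability at least $1-2n^{-2}$,
\begin{equation}\label{eq:good}
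\text{all searches succeed, and no edge is queried by more than $pN$ of them.}
\end{equation}

\noindent\textbf{Stage 2:} Renaming the colours.
\medskip

For each edge $e$, list the $N$ colours as follows. First come, in increasing order, those $i$ for which the $i$th search queried $e$. Then come the other colours, again in increasing order. Let $\psi(e)\in[N]$ be the position of $\chi(e)$ in this list.

We claim that $\psi$ is also a uniformly random colouring. Fix $\pi_1,\ldots,\pi_t$. Counting over all the searches, the $j$th query about $e$ has a positive answer if and only if $\psi(e)=j$. Knowing only $\psi$, we can therefore replay the searches one query at a time. This recovers all the lists, and hence $\chi$. So $\chi\mapsto\psi$ is an injection from the finite set of colourings to itself. It is thus a bijection, which proves the claim.

It follows that $D'=\{e:\psi(e)\le pN\}$ is distributed as $\cD(n,\lfloor pN\rfloor/N)$. Suppose that \eqref{eq:good} holds, and let $e$ be an edge of the copy of $C_i$ that was found. Then $\chi(e)=i$ and the $i$th search queried $e$, so $\psi(e)\le pN$. Hence $D'$ contains all $t$ copies. They are edge disjoint because they have different colours under $\chi$. As $\lfloor pN\rfloor/N\le p$, the theorem follows by monotonicity.
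\end{proof}

\section{Counting}\label{sec:counting}

\begin{proof}[Proof of Theorem \ref{thm:counting}]
The expected number of copies of $C$ is at most $n!p^n$, so the upper bound follows from Markov's inequality. For the lower bound, fix $0<\epsilon<1$ and now let $m=\lceil7\epsilon^{-2}\log n/p\rceil$ and $\ell=n-m$. Then $m=o(n/\log\log n)$ and $mp=O(\log n)$, so $(mp)^m=e^{o(n)}$.

Run the cycle search on $D\sim\cD(n,p)$, with one change. To choose $x_j$ for $4\le j\le\ell$, query all $n-j+1$ edges of the prescribed direction between $x_{j-1}$ and the unused vertices. If fewer than $(1-\epsilon)(n-j+1)p$ of them are present, the search fails. Otherwise pick one of those present uniformly at random, and let $x_j$ be its unused end.

As before, no query is repeated. By Chernoff's bound each choice in step 2 fails with probability at most $e^{-\epsilon^2mp/2}\le n^{-3}$, and by Lemma \ref{lem:closing} step 3 fails with probability $o(1)$. By Markov's inequality, $D$ is w.h.p.\ such that the search succeeds on $D$ with probability at least $1/2$.

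Fix such a $D$. Any given sequence $(x_1,\ldots,x_\ell)$ is produced with probability at most $\prod_{j=4}^{\ell}\big((1-\epsilon)(n-j+1)p\big)^{-1}$. So the number of sequences which extend to an embedding of $C$ in $D$ is at least
\[
\frac12(1-\epsilon)^n\,\frac{(n-3)!}{m!}\,p^{n-m}\ge\frac{(1-\epsilon)^nn!p^n}{2n^3(mp)^m}=(1-\epsilon-o(1))^nn!p^n .
\]
Each copy of $C$ is the image of at most $2n$ embeddings, and $\epsilon$ was arbitrary, so the proof is complete.
\end{proof}

\end{document}
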